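\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\title{Quasi-similarity, random windows and joinings\\ of Bernoulli actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
V.V.~Ryzhikov and J.-P.~Thouvenot proved that any two Bernoulli actions of a
countably infinite group are quasi-similar. Their proof depends on the
isomorphism theorems of Ornstein, Stepin and Seward. We give a short
self-contained proof that uses neither isomorphism theorems nor entropy and is
the same for all groups and all bases. The required Markov operator is an
explicit convex combination of joinings, each of which couples the two
processes only on a sparse random family of finite windows.
\end{abstract}

\section{Introduction}

Two measure-preserving actions can be compared through the operators that
intertwine their representations in $L_2$. A unitary intertwining operator
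gives spectral isomorphism, and a unitary operator that is also Markov gives
isomorphism. Between these relations lies \emph{quasi-similarity}, for which the
Markov operator need only be injective and have dense range. For Bernoulli
automorphisms the two extremes are classical: the spectrum is always the same,
while the isomorphism class is determined by the entropy
(A.N.~Kolmogorov \cite{K}, D.~Ornstein \cite{O}).

The study of quasi-similarity was begun by A.M.~Vershik \cite{V}, who asked
whether it preserves entropy. (His definition allows a separate operator with
dense range in each direction. We use the stronger definition above, as in
\cite{RT}.) K.~Fr\k{a}czek and M.~Lema\'nczyk \cite{FL} showed that zero entropy
and the K-property are preserved. V.V.~Ryzhikov and J.-P.~Thouvenot
\cite[Theorem 2.1]{RT} showed that the value of the entropy is not: the
Bernoulli actions of a countably infinite group lie in a single quasi-similarity
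class.

The proof in \cite{RT} starts from the tensor power of a Markov operator acting
on one coordinate. Such a power changes the probabilities of the symbols, but it
cannot be injective with dense range if it changes their number. Different
alphabets are therefore connected by means of Ornstein's theorem and its
extensions to groups by A.M.~Stepin \cite{St} and B.~Seward \cite{Sw}. We prove
the theorem of \cite{RT} in full without these results. Apart from the Hilbert
space $L_2$, only product measures are needed. No distinction arises between
finite and infinite entropy, or between periodic and non-periodic groups.

Several ingredients are borrowed. A countable convex combination of intertwining
operators was used to obtain quasi-similarity in \cite{FL}, for certain group
extensions. Independent copies of one coupling appear in \cite{RT}, where they
are placed on single coordinates. Coupling blocks located by markers is familiar
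from the work of M.~Keane and M.~Smorodinsky \cite{KS}; our markers come from
auxiliary coin tosses, by a discrete form of Mat\'ern's hard-core thinning.
Inside a block we use a product of centered variables, as in S.N.~Bernstein's
example of pairwise independence. The weights are chosen by the usual gliding
hump method. What we add is Lemma 2.2, which allows the range of an intertwining
operator to be prescribed one function at a time.

\section{Quasi-similarity of Bernoulli actions}

A Bernoulli action of a group $G$ is the shift $(gx)_h=x_{g^{-1}h}$ on
$(K^G,\kappa^G)$, where the base $(K,\kappa)$ is any standard probability space
that is not concentrated at one point. An operator $J$ between $L_2$-spaces is
\emph{Markov} if it preserves non-negativity and $J1=1$, $J^*1=1$. Such an
operator has norm one. We work with real functions; complexification preserves
injectivity and density of the range.

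\medskip
\noindent\textbf{Theorem 2.1.} \emph{Let $G$ be a countably infinite group. For
any two Bernoulli actions of $G$, on $(X,\mu)=(K^G,\kappa^G)$ and
$(Y,\nu)=(L^G,\lambda^G)$, there is an injective Markov operator
$J:L_2(X)\to L_2(Y)$ with dense range that intertwines them.}

\medskip
\noindent\textbf{Proof.} We first describe the idea. A prescribed function on $Y$
can be correlated with a long product of coordinates of $X$, by a joining that
annihilates all much longer products. We take a series of such joinings, with
longer and longer products and with the roles of $X$ and $Y$ alternating. On the
$n$th product the earlier terms of the series vanish, and the later terms are
negligible because their weights are small. So the $n$th prescribed function
lies almost in the range of $J$ or of $J^*$.

We turn to the details. Call a Markov operator $L_2(X)\to L_2(Y)$ that
intertwines the two actions an \emph{intertwining}. Call a function on $X$ or $Y$
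\emph{local} if it is bounded and measurable, has zero mean and depends on
finitely many coordinates. Local functions are dense in the separable spaces
$L_2^0(X)$ and $L_2^0(Y)$ of functions with zero mean.

Fix $\varphi=\mathbf 1_B-\kappa(B)$ on $K$ and $\psi=\mathbf 1_C-\lambda(C)$ on
$L$, where $0<\kappa(B)<1$ and $0<\lambda(C)<1$. For a nonempty finite set
$R\subset G$ put
$$
\varphi_R(x)=\prod_{g\in R}\varphi(x_g),\qquad
\psi_R(y)=\prod_{g\in R}\psi(y_g).
$$
These are local functions of positive norm, bounded in absolute value by $1$.
The following lemma is proved in Section 3.

\medskip
\noindent\textbf{Lemma 2.2.} \emph{Let $f$ be a local function on $Y$ and let
$E\subset G$ be finite. There are nonempty finite sets $S$, $D$ with
$E\subset S\subset D\subset G$, a number $c>0$ and an intertwining $I$ such that}

\smallskip
(a) $I\varphi_S=cf$;

(b) \emph{$I\varphi_R=0$ and $I^*\psi_R=0$ for every finite $R\supset D$.}

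\medskip
Exchanging the two actions and passing to the adjoint, we obtain the same
statement for a local function $f$ on $X$, with (a) replaced by $I^*\psi_S=cf$.

Choose local functions $f_1,f_3,f_5,\dots$ dense in $L_2^0(Y)$ and
$f_2,f_4,f_6,\dots$ dense in $L_2^0(X)$, each of them listed infinitely often.
Put $D_0=\varnothing$. For $n=1,2,\dots$ apply the lemma to $f=f_n$ and
$E=D_{n-1}$, obtaining $S_n$, $D_n$, $c_n$, $I_n$. For $m<n$ we have
$D_m\subset S_n$, and so by (b)
\begin{equation}\label{kill}
I_m\varphi_{S_n}=0,\qquad I_m^*\psi_{S_n}=0\qquad (m<n).
\end{equation}
Take positive weights $t_n$ with
$$
\sum_n t_n=1,\qquad \sum_{m>n}t_m\le \frac{t_nc_n}{n};
$$
for example, let $t_{n+1}=t_n\min\{1,c_n\}/(2n)$ and normalize. Then
$$
J=\sum_{n\ge1}t_nI_n
$$
is an intertwining. For odd $n$, (a) and (\ref{kill}) give
$$
\Bigl\|J\Bigl(\frac{\varphi_{S_n}}{t_nc_n}\Bigr)-f_n\Bigr\|
=\frac1{t_nc_n}\Bigl\|\sum_{m>n}t_mI_m\varphi_{S_n}\Bigr\|\le\frac1n .
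$$
Thus the closure of the range of $J$ contains $L_2^0(Y)$. Since $J1=1$, the range
is dense. For even $n$ the same estimate holds with $J^*$ and $\psi_{S_n}$ in
place of $J$ and $\varphi_{S_n}$. Hence $J^*$ also has dense range, that is,
$\operatorname{Ker}J=\{0\}$. \hfill$\square$

\section{Joinings on random windows}

Here we prove Lemma 2.2. Recall that a \emph{joining} is a probability measure
$\eta$ on $X\times Y$ that has marginals $\mu$, $\nu$ and is invariant under the
diagonal action. It defines an intertwining $I$ by
\begin{equation}\label{op}
\langle Iu,v\rangle=\int u(x)v(y)\,d\eta .
\end{equation}
After multiplying $f$ by a positive constant and enlarging $E$, we may assume
that $|f|\le1$, that $|E|\ge2$, and that $f$ depends only on the coordinates in
$E$. The identity of $G$ is denoted by $e$.

\medskip
\noindent\textbf{The shape of a window.} Since $G$ is infinite, we can pick
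$z\notin EE^{-1}E$; in particular, $z\notin E$. Put $S=E\cup\{z\}$. Then
\begin{equation}\label{stab}
gS=S\quad\text{only for}\quad g=e.
\end{equation}
Indeed, suppose that $gS=S$ and $g\neq e$. Then $gz\ne z$, so $gz\in E$. As
$|E|\ge2$, the element $g$ also sends some point of $E$ into $E$, so
$g^{-1}\in EE^{-1}$. This gives $z=g^{-1}(gz)\in EE^{-1}E$, a contradiction.

Let $D$ be any finite subset of $G$ that strictly contains $S$.

\medskip
\noindent\textbf{Random windows.} Put $W=SD^{-1}DS^{-1}$, a finite set containing
$e$. Toss independent fair coins $\omega_g\in\{0,1\}$, $g\in G$, and let
$$
A=\{a\in G:\ \omega_a=1,\ \ \omega_{aw}=0\ \text{ for all } w\in W\setminus\{e\}\}.
$$
The law of $A$ is invariant under left translations, and
$\mathbf P(e\in A)=2^{-|W|}$. We call the sets $aS$, $a\in A$, \emph{windows}.

If two windows $aS$ and $bS$ meet the same translate $gD$, then
$a,b\in gDS^{-1}$. Hence $a^{-1}b\in W$, and the definition of $A$ forces $a=b$.
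Thus the windows are pairwise disjoint, and at most one of them meets $D$. From
$|D|>|S|$ and (\ref{stab}) we conclude:

\smallskip
(i) the windows never cover $D$;

(ii) the windows cover $S$ only if $e\in A$.

\medskip
\noindent\textbf{The joining.} On $K^S\times L^S$ consider the measure
$$
d\rho=\bigl(1+\varphi_S(x)f(y)\bigr)\,d\kappa^S(x)\,d\lambda^S(y).
$$
Its density is non-negative. Since $\varphi_S$ and $f$ have zero mean, its
marginals are $\kappa^S$ and $\lambda^S$.

For a fixed $A$, define a product measure $\eta_A$ on $X\times Y$ as follows.
Each block $(x_{as},y_{as})_{s\in S}$, $a\in A$, has law $\rho$. For each $g$
outside the windows, $x_g$ has law $\kappa$ and $y_g$ has law $\lambda$. All
these blocks and single variables are mutually independent.

The marginals of $\eta_A$ are $\mu$ and $\nu$, and the shift by $g$ carries
$\eta_A$ to $\eta_{gA}$. The $\eta_A$-measure of a cylinder set depends on only
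finitely many coins, so we can form the average $\eta=\mathbf E\,\eta_A$. It is a
joining because the law of $A$ is invariant. Let $I$ be its operator (\ref{op}).

\medskip
\noindent\textbf{Verification of (a) and (b).} Suppose that a finite set $R$
contains a point $g$ outside the windows. Under $\eta_A$, each of the centered
variables $\varphi(x_g)$, $\psi(y_g)$ is independent of all the remaining
coordinates of $x$ and $y$. Therefore, for all $u\in L_2(X)$ and $v\in L_2(Y)$,
\begin{equation}\label{zero}
\int\varphi_R(x)v(y)\,d\eta_A=0,\qquad \int u(x)\psi_R(y)\,d\eta_A=0 .
\end{equation}
By (i), this applies to every $A$ when $R\supset D$. Averaging over $A$ gives (b).

Now take $R=S$. If $e\notin A$, then (\ref{zero}) applies by (ii). If $e\in A$,
then $S$ is itself a window, so the pair $(x|_S,\,y)$ has density
$1+\varphi_S(x)f(y)$ with respect to $\kappa^S\times\nu$. In this case
$$
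\int\varphi_S(x)v(y)\,d\eta_A=\|\varphi_S\|^2\,\langle f,v\rangle .
$$
Averaging over $A$, we obtain
$$
I\varphi_S=2^{-|W|}\,\|\varphi_S\|^2\,f ,
$$
which is (a). This proves Lemma 2.2 and completes the proof of Theorem 2.1.
\hfill$\square$

\medskip
Note that the infiniteness of $G$ was used only to choose $z$ and $D$. The
independence of the coordinates, on the other hand, was used for both actions.
So the argument as it stands does not answer the question raised in \cite{RT}:
\emph{can a non-Bernoulli action be quasi-similar to a Bernoulli one?}

\end{document}
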